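# The q-rious positivity conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warnaar and Zudilin conjectured that every ratio of $q$-factorials satisfying Landau's criterion has nonnegative coefficients. We give explicit counterexamples, built by iterating a positivity-preserving dilation once for each prime below 200. They also refute the $q$-rious unimodality conjecture and the asymptotic form of the problem. In the other direction, we prove positivity for several of the conjecture's open test cases, including Chebyshev's ratio and Askey's $\mathrm G_2$ ratio.

## 1. Introduction

Write $[k]=(1-q^k)/(1-q)$ and $[k]!=[1][2]\cdots[k]$. A polynomial is *positive* if its coefficients are nonnegative. A pair $(\mathbf a,\mathbf b)$ of tuples of positive integers satisfies *Landau's criterion* if
$$\sum_i\lfloor a_ix\rfloor-\sum_j\lfloor b_jx\rfloor\ge0\qquad\text{for all }x\ge0. \tag{1}$$
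In that case
$$D_n(\mathbf a,\mathbf b;q)=\frac{\prod_i[a_in]!}{\prod_j[b_jn]!}$$
is a polynomial for each $n\ge1$. The pair is *balanced* if $\sum a_i=\sum b_j$, and *coprime* if its entries have greatest common divisor 1.

For pairs satisfying (1), Warnaar and Zudilin proposed the following statements.

* **Positivity** [WZ1, Conjecture 1]: $D_1(\mathbf a,\mathbf b;q)$ is positive.
* **Unimodality** [WZ3]: $(1+q)D_1(\mathbf a,\mathbf b;q)$ is unimodal. They show that this implies positivity.
* **The asymptotic problem** [WZ3]: for a balanced coprime pair, $D_n(\mathbf a,\mathbf b;q)$ is positive for all large $n$.

### Previous results

Positivity is known for the $q$-binomial coefficients and, by [WZ1], for
$$\frac{[2m]!\,[2n]!}{[m]!\,[n]!\,[m+n]!}\qquad\text{and}\qquad B(m,n)=\frac{[2m]!\,[n]!}{[m]!\,[2n]!\,[m-n]!}.$$
Bober's 52 sporadic pairs [B] were checked for $n\le20$ in [WZ1]. Many further families were checked up to degree about 10,000 in [WZ3], and no counterexample was found. The papers [WZ2, WZ3] single out the ratios of Chebyshev, Askey and Soundararajan as open.

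In 2026, Qin [Q] proved unimodality of the first family displayed above, the $q$-super Catalan polynomials. Gatzweiler, Levicán-Santibáñez and Yoshida [GLY] gave a semigroup criterion for positivity. Yang and Zhong [YZ] used it to prove the related conjecture of Gatzweiler and Krattenthaler on quotients of two $q$-binomial coefficients. To my knowledge, all three statements above have remained open.

### New results

Let $\mu$ and $\varphi$ be the functions of Möbius and Euler. For squarefree $P$ and integers $A\ge B\ge0$, define
$$W_P(A,B)=\frac1{([A-B]!)^{\varphi(P)}}\prod_{m\mid P}\left(\frac{[PA/m]!}{[PB/m]!}\right)^{\mu(m)}. \tag{2}$$

**Theorem 1.** *Let $P$ be the product of the primes below $200$, and let $N\ge10^8$ be an integer. There is a balanced coprime pair satisfying (1) for which $D_n(q)=W_P((N+1)n,Nn)$. For every $n\ge1$, this polynomial has a negative coefficient. More precisely,*
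$$|D_n(q_0)|\ge e^{0.007Pn}\,D_n(|q_0|)>0\qquad\text{at}\quad q_0=\exp\frac{2\pi(2+35i)}{PNn}. \tag{3}$$
*Hence all three statements above are false. Moreover, no power $D_n^{\,r}$ with $r\ge1$ is positive. For any fixed nonzero $R\in\mathbb R[q]$, the product $RD_n$ is not positive once $n$ is large.*

The explicit constants use a short numerical table (§4). In §5 we give a second disproof of the three statements that uses no numerical work.

For a partition $\lambda$ of $k$, put $K=k+1$. Following [WZ3], define
$$B_\lambda(m,n)=\frac{[Km]!\,[n]!}{[m-kn]!\,[Kn]!\prod_j[\lambda_jm]!}\quad(m\ge kn),\qquad C_\lambda(m,n)=\frac{[Km]!\,[Kn]!}{[m+kn]!\,[n]!\prod_j[\lambda_jm]!}.$$
Call such a family *admissible* if all its members satisfy (1).

**Theorem 2.** *The following are positive for all permitted nonnegative integer parameters.*

(a) *$W_p(A,B)$, for every prime $p$.*

(b) *Askey's $\mathrm G_2$ ratio* $\dfrac{[3m+3n]!\,[3n]!\,[2m]!\,[2n]!}{[2m+3n]!\,[m+2n]!\,[m+n]!\,[m]!\,[n]!\,[n]!}$.

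(c) *The $q$-Dixon ratio* $\dfrac{[l+m+n]!\,[2l]!\,[2m]!\,[2n]!}{[l]!\,[m]!\,[n]!\,[l+m]!\,[l+n]!\,[m+n]!}$.

(d) *Every admissible family $C_\lambda$.*

(e) *Every admissible family $B_\lambda$ for which $\lambda$ has at least two parts.*

The family $B_{(3,2)}$ is Soundararajan's [S], and it is admissible. Taking $m=5n$ shows that **Chebyshev's ratio $[30n]!\,[n]!/([15n]!\,[10n]!\,[6n]!)$ is positive for every $n$.**

### Method

The construction resembles Warnaar's approach to the generalized Borwein conjecture [W, §6]. He proves the doubling formula
$$\sum_kC_{M,k}(q)\begin{bmatrix}2k\\k-a\end{bmatrix}=q^{2a^2}\begin{bmatrix}2M\\M-2a\end{bmatrix},$$
whose kernel $C_{M,k}$ is positive and independent of $a$. It can therefore be applied term by term to a signed sum, dilating its parameters and preserving its positivity. Iteration then turns a simple positive seed into signed sums whose positivity is far from evident.

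We work on the signed sums (1), with one dilation for each prime. The doubling step produces exactly $W_2=B(m,n)$. The recurrence that proves its positivity in [WZ1] has, at $n=0$, precisely the kernel $C_{M,k}$. Theorem 2(a) shows that a single step gives positive coefficients for every prime. Theorem 1 shows that iteration preserves (1) but eventually destroys positivity of the coefficients. Theorem 2 is proved separately, by a descent argument and the criterion of [GLY].

## 2. The transformation and its iteration

For squarefree $Q$ and real $y\ge0$, let $\lfloor y\rfloor_Q$ be the number of integers in $[1,y]$ coprime to $Q$. Call a formal finite product $\prod_k([k]!)^{c_k}$, with $c_k\in\mathbb Z$, *$Q$-positive* if
$$\sum_kc_k\lfloor kx\rfloor_Q\ge0\qquad\text{for all }x\ge0.$$
Thus 1-positivity is Landau's criterion. For a prime $p$, let $T_p$ be the substitution
$$T_p:\ [k]!\longmapsto[pk]!/[k]!.$$

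**Lemma 3.** *If $p\nmid Q$, then $T_p$ maps $pQ$-positive products to $Q$-positive products.*

*Proof.* Removing the multiples of $p$, as in Legendre's sieve, gives
$$\lfloor pkx\rfloor_Q-\lfloor kx\rfloor_Q=\lfloor k\cdot px\rfloor_{pQ}. \tag{4}$$
Multiply by $c_k$ and sum over $k$. ∎

**Proposition 4.** *The ratio $W_P(A,B)$ is balanced and satisfies (1).*

*Proof.* The seed $[A]!/[B]!$ is trivially $P$-positive. Apply $T_p$ once for each prime $p\mid P$. The result is the product over $m\mid P$ in (2), which is therefore 1-positive.

By (4), its Landau function is $\lfloor PAx\rfloor_P-\lfloor PBx\rfloor_P$. This counts the integers coprime to $P$ in a half-open interval of length $P(A-B)x$. It is therefore at least $\varphi(P)\lfloor(A-B)x\rfloor$, which proves (1) for $W_P$. Balance follows from $\sum_{m\mid P}\mu(m)P/m=\varphi(P)$. ∎

The pair defining $W_P(N+1,N)$ contains the entry 1, so it is coprime. Its $n$th dilate is $D_n=W_P((N+1)n,Nn)$.

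## 3. Detecting a negative coefficient

A positive polynomial $D$ satisfies $|D(q)|\le D(|q|)$ for every complex $q$. We show how to violate this inequality.

Put
$$S(w)=\frac{\sinh\pi w}{\pi w}=\frac12\int_{-1}^1e^{\pi wt}\,dt=\prod_{j\ge1}\Bigl(1+\frac{w^2}{j^2}\Bigr).$$
Fix $z=x+iy$ with $x,y>0$, and define
$$\kappa(u)=\log\frac{|S(uz)|}{S(ux)},\qquad \Sigma_P(z)=\sum_{m\mid P}\frac{\mu(m)}m\,\kappa(1/m),\qquad C=\frac{\pi^2}3\Bigl(\frac{|z|^4}{2xy}+x^2\Bigr).$$
The integral formula shows that $\kappa(u)\le0$ for $u\ge0$.

**Proposition 5.** *Let $D_n=W_P((N+1)n,Nn)$, $L=PNn$ and $q_0=e^{2\pi z/L}$. For all $N,n\ge1$,*
$$\log\frac{|D_n(q_0)|}{D_n(|q_0|)}\ge Pn\Bigl(\Sigma_P(z)-\frac{2C}N\Bigr).$$

*Proof.* At $q=q_0$ we have $[k]=k\,e^{\pi(k-1)z/L}S(kz/L)/S(z/L)$. Hence
$$\log\frac{|[k]_{q_0}|}{[k]_{|q_0|}}=\kappa(k/L)-\kappa(1/L).$$
The terms $\kappa(1/L)$ cancel because the ratio is balanced. So
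$$\log\frac{|D_n(q_0)|}{D_n(|q_0|)}=\sum_{m\mid P}\mu(m)\sum_{L/m<k\le(1+1/N)L/m}\kappa(k/L)\;-\;\varphi(P)\sum_{k=1}^n\kappa(k/L). \tag{5}$$
The last term, including its sign, is nonnegative.

The product formula gives
$$\kappa'(u)=\sum_{j\ge1}\Bigl(\operatorname{Re}\frac{2uz^2}{j^2+u^2z^2}-\frac{2ux^2}{j^2+u^2x^2}\Bigr).$$
The distance from $-j^2$ to the line $\mathbb Rz^2$ is $2xyj^2/|z|^2$, and this bounds $|j^2+u^2z^2|$ from below. Therefore $|\kappa'(u)|\le Cu$.

The $m$th inner sum in (5) has $Pn/m$ terms. Each differs from $\kappa(1/m)$ by at most
$$\frac{C}{2m^2}\bigl((1+1/N)^2-1\bigr)\le\frac{3C}{2m^2N}.$$
The total error is at most $Pn\cdot3\zeta(3)C/(2N)<2PnC/N$. ∎

Consequently, **if $\Sigma_P(z)>0$ for one $z$, then for all large $N$ and every $n\ge1$ the polynomial $D_n$ has a negative coefficient.**

## 4. Proof of Theorem 1

Take $z=2+35i$. Then $|z|^2=1229$ and $C<36000$. Let $P$ be as in the theorem, so that every squarefree $m\le200$ divides $P$. We show that
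$$\Sigma_P(z)>0.008. \tag{6}$$

**The terms $m\le58$.** Since $|\sinh(a+ib)|^2=\sinh^2a+\sin^2b$,
$$\kappa(1/m)=\ell_m-\tfrac12\log\tfrac{1229}4,\qquad \ell_m=\frac12\log\Bigl(1+\frac{\sin^2(35\pi/m)}{\sinh^2(2\pi/m)}\Bigr).$$
We have $\ell_m=0$ for $m=1,5,7,35$. The table gives $10^4\ell_m/m$ for the other squarefree $m\le58$. Values are rounded down when $\mu(m)=1$ and up when $\mu(m)=-1$.

| $m$ with $\mu(m)=1$ | lower bound | $m$ with $\mu(m)=-1$ | upper bound |
|---:|---:|---:|---:|
| 6 | 123 | 2 | 19 |
| 10 | 585 | 3 | 77 |
| 14 | 618 | 11 | 269 |
| 15 | 538 | 13 | 502 |
| 21 | 526 | 17 | 63 |
| 22 | 564 | 19 | 289 |
| 26 | 509 | 23 | 574 |
| 33 | 103 | 29 | 373 |
| 34 | 32 | 30 | 315 |
| 38 | 152 | 31 | 251 |
| 39 | 201 | 37 | 93 |
| 46 | 353 | 41 | 273 |
| 51 | 376 | 42 | 297 |
| 55 | 378 | 43 | 317 |
| 57 | 376 | 47 | 361 |
| 58 | 374 | 53 | 379 |
| **total** | **5808** | **total** | **4452** |

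Also $0<\sum_{m\le58}\mu(m)/m<0.0333$ and $\frac12\log\frac{1229}4<2.864$. These terms therefore contribute more than
$$0.5808-0.4452-0.0333\cdot2.864>0.04.$$

**A bound for $m\ge58$.** Put $\omega(m)=-\kappa(1/m)/m\ge0$. With $v_j=(jm)^{-2}$,
$$m\,\omega(m)=\sum_{j\ge1}\bigl(\log(1+4v_j)-\log|1+v_jz^2|\bigr).$$
The function $|1+vz^2|^2=1-2442v+1229^2v^2$ decreases on $[0,58^{-2}]$. Hence $\omega(m)$ decreases for $m\ge58$. From $|1+vz^2|\ge1-1229v$ we also obtain
$$\omega(m)\le\frac{1233\,\zeta(2)}{m(m^2-1229)}<\frac{2030}{m(m^2-1229)}. \tag{7}$$

**The terms $58<m\le200$.** The Mertens function $\mathfrak M(t)=\sum_{m\le t}\mu(m)$ satisfies
$$\mathfrak M(58)=0,\qquad \mathfrak M(t)\le0\ \ (58\le t\le93),\qquad \mathfrak M(t)\le2\ \ (t\le200).$$
Partial summation and (7) give
$$\sum_{58<m\le200}\mu(m)\omega(m)\le2\omega(94)<0.0057.$$

**The terms $m>200$.** By (7),
$$\sum_{m>200}\omega(m)<\frac{2030}{1-1229/200^2}\int_{200}^\infty\frac{dt}{t^3}=\frac{1015}{38771}<0.0262.$$

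Thus $\Sigma_P(z)>0.04-0.0057-0.0262$, which proves (6). Since $2C/N<0.001$, Proposition 5 gives (3). Neither $D_n$ nor any power of it can therefore be positive.

Finally, let $R\neq0$ vanish to order $\nu\ge0$ at $q=1$. Then $|R(q_0)|/|R(|q_0|)|\to(|z|/2)^\nu\ge1$ as $n\to\infty$. By (3), $RD_n$ is not positive for large $n$. ∎

## 5. A disproof without numerical work

The existence of a nontrivial zero of the Riemann zeta function already forces the conjecture to fail.

We use Landau's classical oscillation lemma [MV, Lemma 15.1]. If $h\ge0$ is continuous on $[1,\infty)$ and $\int_1^\infty h(t)t^{s-1}dt$ has finite abscissa of convergence $s_0$, then the integral is holomorphic for $\operatorname{Re}s<s_0$ and singular at the real point $s_0$.

**Proposition 6.** *There is a $z$ such that $\Sigma_P(z)>0$ whenever $P$ is the product of all primes up to a sufficiently large bound.*

*Proof.* On $\operatorname{Re}w>0$, take the branch of $\log S(w)$ that is real for real $w$. It is $O(|w|^2)$ near 0. Hence
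$$G(w)=\sum_{m\ge1}\frac{\mu(m)}m\log S(w/m)$$
is holomorphic in this half-plane. For $t>0$,
$$G''(t)=\sum_{m\ge1}\frac{\mu(m)}{m^3}\,v(t/m),\qquad v(t)=\frac1{t^2}-\frac{\pi^2}{\sinh^2\pi t}.$$
The function $v$ is bounded, and it is $O(t^{-2})$ at infinity.

For $\operatorname{Re}s>2$, the Mellin transform of $\pi^2/\sinh^2\pi t=4\pi^2\sum_kke^{-2\pi kt}$ is $(2\pi)^{2-s}\Gamma(s)\zeta(s-1)$. Subtracting $t^{-2}$ continues this transform to $0<\operatorname{Re}s<2$. In that strip, absolute convergence gives
$$\int_0^\infty G''(t)\,t^{s-1}dt=-(2\pi)^{2-s}\,\Gamma(s)\,\frac{\zeta(s-1)}{\zeta(3-s)}. \tag{8}$$

The right side has no singularity on the real segment $0<s<5$. Indeed, the two poles at $s=2$ cancel, and $\zeta$ has no real zero greater than $-2$. The part of the integral over $(0,1)$ is holomorphic for $\operatorname{Re}s>0$.

If $G''\ge0$ on $(0,\infty)$, Landau's lemma would therefore make (8) holomorphic throughout $0<\operatorname{Re}s<5$. But let $\rho$ be a zero of $\zeta$ with $0<\operatorname{Re}\rho<1$. Then $\zeta(2-\rho)\ne0$, so (8) has a pole at $s=3-\rho$. This is a contradiction.

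Hence $G''(x)<0$ for some $x>0$. For $z=x+iy$ with $y>0$ small,
$$\sum_{m\ge1}\frac{\mu(m)}m\kappa(1/m)=\operatorname{Re}G(x+iy)-G(x)=-\tfrac12G''(x)y^2+O(y^4)>0.$$
This series converges absolutely, so it is the limit of $\Sigma_P(z)$ as the bound on the primes grows. ∎

Propositions 4, 5 and 6 disprove all three statements independently of §4.

## 6. Proof of Theorem 2

### The semigroup criterion

We use the following result [GLY, Propositions 3.3 and 3.6], which builds on work of Iano-Fletcher and of Pizzato, Sano and Tasin.

> Let $d_1,\dots,d_r,e_1,\dots,e_r$ be positive integers. Suppose that for each $I\subseteq\{1,\dots,r\}$, at least $|I|$ of the $e_j$ lie in the additive semigroup generated by $\{d_i:i\in I\}$. Then $\prod_j(1-q^{e_j})/\prod_i(1-q^{d_i})$ is a positive polynomial.

Let $H$ be a nonempty set of positive integers closed under addition. Put $f(u)=|H\cap[1,u]|$ and $\#(u,v]=f(v)-f(u)$. By the criterion, a balanced ratio is positive if
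$$\Delta:=\sum_if(a_i)-\sum_jf(b_j)\ge0\qquad\text{for every such }H.$$
All ratios in Theorem 2 are balanced.

Fix $H$ and put $g=\min H$. We use the standard Apéry decomposition. Each residue class modulo $g$ that meets $H$ does so in a set $\{g(t+j):j\ge1\}$, for a unique rational $t\ge0$. Let $\mathcal T$ be the set of these $t$. Writing $u_+=\max(u,0)$, we have
$$f(u)=\sum_{t\in\mathcal T}\lfloor u/g-t\rfloor_+. \tag{9}$$
Each summand is superadditive on $u\ge0$, and hence so is $f$. Moreover,
$$\delta(u):=f(u)-f(u-g)=|\{t\in\mathcal T:g(t+1)\le u\}|$$
is nondecreasing for $u\ge g$.

This gives a descent principle. Suppose that lowering one parameter by $g$ decreases $\Delta$ by a sum of terms $\delta(u)-\delta(u')$ with $u\ge u'$. Then it suffices to prove $\Delta\ge0$ for the lowered parameters. In each application we list the pairs $(u,u')$.

### (a) One dilation

Put $i=\#(B,A]$ and $j=f(A-B)$. We need $\#(pB,pA]\ge i+(p-1)j$.

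If $i\le j$, superadditivity gives $\#(pB,pA]\ge pj$, which suffices. If $i>j$, the $p$-fold sumset of $H\cap(B,A]$ has at least $i+(p-1)(i-1)$ elements, all in $H\cap(pB,pA]$. ∎

### (b) Askey's ratio

If $m\ge\max(n,g)$, lower $m$. The pairs are
$$(3m+3n-ig,\,2m+3n-ig)_{i=0,1},\quad(3m+3n-2g,\,m+2n),\quad(2m,\,m+n),\quad(2m-g,\,m).$$
If $n\ge\max(m,g)$, lower $n$. The pairs are
$$(3m+3n-ig,\,2m+3n-ig)_{i=0,1,2},\qquad(3n-ig,\,m+2n-ig)_{i=0,1},$$
$$(3n-2g,\,n),\qquad(2n,\,m+n),\qquad(2n-g,\,n).$$

So we may assume $m,n<g$, which gives $f(m)=f(n)=0$. If $m\le n$, then $\Delta\ge0$ by monotonicity of $f$. If $m>n$, then
$$\Delta=f(2n)+\#(m+n,2m]+\#(2m+3n,3m+3n]-\#(3n,m+2n].$$
Let $w\in H\cap(3n,m+2n]$ lie outside $(m+n,2m]$.

* If $m\le2n$, then $w>2m$ and $w>3n$, so $2w\in(2m+3n,3m+3n]$.
* If $m>2n$, then $\max(m,3n)<w\le m+n$, so $3w\in(2m+3n,3m+3n]$.

In either case these $w$ inject into $H\cap(2m+3n,3m+3n]$. Hence $\Delta\ge0$. ∎

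### (c) The Dixon ratio

By symmetry assume $l\ge m\ge n$. If $l\ge g$, lower $l$ using the pairs
$$(l+m+n,\,l+n),\qquad(2l,\,l+m),\qquad(2l-g,\,l),$$
and reorder the parameters. Eventually $l<g$, so $f(l)=f(m)=f(n)=0$. Then $\Delta\ge0$ because $l+m+n\ge l+n$, $2l\ge l+m$ and $2m\ge m+n$. ∎

### (d) The families $C_\lambda$

Fix $t\in\mathcal T$, and put $y=(m/g-t/K)_+$ and $x=(n/g-t/K)_+$. These numbers are rational, so admissibility gives
$$\lfloor Ky\rfloor+\lfloor Kx\rfloor\ge\lfloor y+kx\rfloor+\lfloor x\rfloor+\sum_j\lfloor\lambda_jy\rfloor.$$
By (9), the left side is the contribution of $t$ to $f(Km)+f(Kn)$. Each linear form on the right has nonnegative coefficients with sum at most $K$. So the right side is at least the contribution of $t$ to $f(m+kn)+f(n)+\sum_jf(\lambda_jm)$. Summing over $t$ gives $\Delta\ge0$. ∎

### (e) The families $B_\lambda$

If $m-kn\ge g$, lower $m$. With $s_j=\lambda_1+\dots+\lambda_{j-1}$, the pairs are
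$$(Km-(s_j+i)g,\ \lambda_jm-ig)\quad(0\le i<\lambda_j),\qquad(Km-kg,\ m-kn).$$
So, writing $x=n/g$ and $y=m/g$, we may assume $0\le y-kx<1$.

Let $\xi$ run over the list consisting of $Kx$ and the numbers $\lambda_jy$. This list has at least three entries. By (9), $\Delta=\sum_{t\in\mathcal T}E(t)$, where
$$E(t)=\lfloor Ky-t\rfloor_++\lfloor x-t\rfloor_+-\sum_\xi\lfloor\xi-t\rfloor_+.$$
All arguments of $E$ below are rational and nonnegative. We write $\chi$ for the indicator of a statement.

**Step 1: a lower bound.** We claim that
$$E(t)\ge\lfloor x-t\rfloor_+-\lfloor x\rfloor. \tag{10}$$
Put $x'=x-t/(Kk)$ and $y'=y-t/K$. If $x'<0$, then $t>Kx$, and $E(t)\ge0$ by superadditivity. Otherwise $y'-kx'=y-kx\in[0,1)$, and admissibility gives
$$\lfloor Ky-t\rfloor+\lfloor x'\rfloor\ge\lfloor Kx'\rfloor+\sum_j\lfloor\lambda_jy'\rfloor\ge\sum_\xi\lfloor\xi-t\rfloor_+.$$
This proves (10), which settles the case $x<1$. From now on $x\ge1$, and $\alpha=\{x\}$ is its fractional part. By (10), $E\ge-1$ on $[0,1)$ and $E\ge0$ on $[0,\alpha]$.

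**Step 2: integer shifts.** We have $E(t)=\sum_{j\ge1}\epsilon(t+j)$, where
$$\epsilon(u)=\chi(u\le Ky)+\chi(u\le x)-\sum_\xi\chi(u\le\xi).$$
Every $\xi$ is at least $2x$, and $\xi^*=\max\xi$ is at least $3x$. Hence $\epsilon\le-1$ on $(0,x]$, $\epsilon\le-2$ on $(x,2x]$, $\epsilon\le0$ on $(0,\xi^*]$, and $\epsilon\ge0$ beyond $\xi^*$. This has three consequences.

1. If $t\le\xi^*$, then $E(t)\ge E(\{t\})$.
2. If $t\ge1$, then $E(t)\ge0$. This is immediate for $t>\xi^*$. Otherwise $E(t)\ge E(\{t\})+1$, because $\epsilon(\{t\}+1)\le-1$.
3. If $\alpha<s<1$, then $E(s+2)\ge E(s)+2\ge1$. For $x<2$, use $s+1\in(x,2x]$ and $s+2\le\xi^*$. For $x\ge2$, use $s+2\le2x$.

**Step 3: the negative terms.** Let $U=\{t\in\mathcal T:E(t)<0\}$, and assume that $U$ is nonempty. By Steps 1 and 2, $U\subset(\alpha,1)$ and $E=-1$ on $U$.

Let $\beta_1\le\beta_2\le\beta_3\le\cdots$ be the fractional parts of the $\xi$. Put
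$$\sigma=Ky+\lfloor x\rfloor-\sum_\xi\lfloor\xi\rfloor=(y-kx)-\alpha+\sum_i\beta_i.$$
Then $\sigma\ge0$ by admissibility, and $\sum_i\beta_i\le\sigma+\alpha$. For $0\le t<1$,
$$E(t)=\lfloor\sigma-t\rfloor-\chi(\alpha<t)+|\{i:\beta_i<t\}|. \tag{11}$$

Let $t\in U$. If $\sigma<t$, then $\sum\beta_i<2t$. At least two $\beta_i$ are then less than $t$, and (11) gives $E(t)\ge0$, a contradiction. So $\sigma\ge t$, and (11) forces $t\le\beta_1$ and $\sigma<1+t$.

With $\tau=\max U$, we thus have $\alpha<\tau\le\beta_1$ and $\sigma<1+\tau$. Therefore
$$\beta_3<\sigma,\qquad\beta_1+\beta_2\le\sigma+\alpha-\beta_3<\min(\sigma,\,1+\alpha). \tag{12}$$
It follows that
$$E(\{s\})\ge1\qquad\text{for }\beta_2<s\le\beta_1+\beta_2. \tag{13}$$
To see this, apply (11). If $s<1$, its right side is at least $0-1+2$ when $s\le\sigma$, and at least $-1-1+3$ when $s>\sigma$. If $s\ge1$, then (12) gives $\{s\}<\alpha$ and $\sigma-\{s\}>1$.

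**Step 4: cancelling the negative terms.** For $t\in U$, let $s$ be the first of $t,\ t+\tau,\ t+2\tau,\dots$ for which
$$s>\beta_2\qquad\text{or}\qquad g(s+2)\notin H.$$
Neither condition holds at $t$, so $s\neq t$. By minimality, $s\le\beta_2+\tau\le\beta_1+\beta_2$ and
$$g(s+3)=g(s-\tau+2)+g(\tau+1)\in H.$$
Hence some $t^*\in\mathcal T$ satisfies $t^*\equiv s\pmod1$ and $t^*\le s+2<3+\alpha\le\xi^*$.

If $s>\beta_2$, then $E(t^*)\ge1$ by consequence 1 and (13). Otherwise $t^*=s+2$, and $E(t^*)\ge1$ by consequence 3.

Distinct elements of $U\subset(0,\tau]$ are distinct modulo $\tau$, so they give distinct values of $s$. By (12) these values lie in $(\alpha,1+\alpha)$, so they give distinct $t^*$. Each term $-1$ in $\Delta$ is therefore matched with its own positive term, and $\Delta\ge0$. ∎

## 7. What remains open

Our counterexamples are very large. We have not tried to find the smallest one, and the proof does not locate a particular negative coefficient. Theorem 2 does not treat the $\mathrm F_4$ family of [WZ3], nor all of Bober's sporadic pairs. The conjecture may still hold for all balanced ratios with exactly one more factorial in the denominator than in the numerator.

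## References

[B] J. W. Bober, *Factorial ratios, hypergeometric series, and a family of step functions*, J. London Math. Soc. 79 (2009); arXiv:0709.1977.

[GLY] M. Gatzweiler, F. Levicán-Santibáñez and A. Yoshida, *Cyclotomic generating functions, empty weighted complete intersections and positivity*, arXiv:2603.22226.

[MV] H. L. Montgomery and R. C. Vaughan, *Multiplicative Number Theory I: Classical Theory*, Cambridge University Press, 2007.

[Q] C. Qin, *Unimodality of the q-super Catalan polynomials*, arXiv:2611.38062.

[S] K. Soundararajan, *Integral factorial ratios: irreducible examples with height larger than 1*, arXiv:1906.06413.

[W] S. O. Warnaar, *The generalized Borwein conjecture. II. Refined q-trinomial coefficients*, Discrete Math. 272 (2003).

[WZ1] S. O. Warnaar and W. Zudilin, *A q-rious positivity*, Aequationes Math. 81 (2011); arXiv:1003.1999.

[WZ2] S. O. Warnaar and W. Zudilin, *q-rious and q-riouser*, arXiv:1909.07045.

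[WZ3] S. O. Warnaar and W. Zudilin, *q-rious unimodality*, arXiv:2502.03993.

[YZ] S. Yang and Y. Zhong, *Positivity of polynomial quotients of q-binomial coefficients*, arXiv:2611.38489.
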